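\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\A}{\mathbb A}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\vol}{\operatorname{vol}}

\title[Intersections of two quadrics in $\P^7$]{A short proof of the Hasse principle for smooth intersections of two quadrics in $\P^7$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k$ be a $p$-adic field. By integrating Gauss sums, we show that a pencil
of quaternary quadratic forms over $k$ with an anisotropic member also has a
member vanishing on a subspace of dimension two. Heath-Brown's local theorem on
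pairs of forms in eight variables follows in a few lines, for every residue
field. We deduce his Hasse principle for smooth intersections of two quadrics
in $\P^7$ by constructing a point of degree one or three. The proof uses neither
Tate duality nor any previously known case of the Hasse principle for
intersections of two quadrics.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The context}

Let $X\subset\P^n_k$ be a smooth complete intersection of two quadrics over a
number field. For $n\ge5$, it is conjectured that $X$ satisfies the Hasse
principle \cite[\S16]{CTSaSD87}.

In 1987, Colliot-Th\'el\`ene, Sansuc and Swinnerton-Dyer \cite{CTSaSD87} proved
this for $n\ge8$. Using an idea of Mordell \cite{Mor59}, they find a plane in
some quadric of the pencil, hence a conic on $X$. They then reduce to their
theorem on Ch\^atelet surfaces.

In 1993, Salberger \cite{Sal93} proved the conjecture for every $X$ containing
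a conic. He takes hyperplane sections down to $\P^4$, where he appeals to the
arithmetic of conic bundle surfaces of degree four \cite{Sal88,CT88}.

In 2018, Heath-Brown \cite{HB18} settled the case $n=7$. The obstacle was to
find conics over $p$-adic fields. He overcame it, for residue fields with at
least $32$ elements, by a long case analysis of minimal models.

In 2022, Colliot-Th\'el\`ene \cite{CT24} gave a much shorter proof, related to
the work of Creutz and Viray \cite{CV23} on quadratic points. It has two
substantial inputs. The local one is Lichtenbaum's theorem on the period and
index of curves of genus one, which rests on Tate duality. The global one is
Salberger's theorem.

Since then, Molyakov \cite{Mol23} has treated singular intersections in $\P^7$,
and a preprint of Wei \cite{Wei26} treats $\P^6$. Both papers use the same two
inputs, as well as the Harpaz--Wittenberg fibration theorem for zero-cycles.

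\subsection{Main results}

We prove the two main theorems of \cite{CT24} without quoting either input.
Both theorems are due to Heath-Brown, the first under the above restriction on
the residue field.

\begin{thm}\label{local}
Let $k$ be a $p$-adic field, and let $f=g=0$ define a smooth complete
intersection of two quadrics $X\subset\P^7_k$. If $X(k)\ne\emptyset$, then some
form $\lambda f+\mu g$ with $\lambda,\mu\in k$ has rank $8$ and splits off three
hyperbolic planes.
\end{thm}

\begin{thm}\label{global}
Let $k$ be a number field, and let $X\subset\P^7_k$ be a smooth complete
intersection of two quadrics. If $X(k_v)\neq\emptyset$ for every place $v$ of
$k$, then $X(k)\ne\emptyset$.
\end{thm}

For Theorem \ref{local} we need only the classification of quadratic forms over
a $p$-adic field and the orthogonality of characters. The case $p=2$ requires no
separate treatment. For Theorem \ref{global} we add four classical results: the
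Hasse--Minkowski theorem, Hilbert's reciprocity law, Hilbert's irreducibility
theorem, and Hecke's form of Dirichlet's theorem on primes.

\subsection{Structure of the article}

In \S\ref{prelim} we state these results and prove two standard lemmas.

In \S\ref{padic} we prove the key statement on pencils of quaternary forms. For
smooth pencils it can also be deduced from Lichtenbaum's theorem, as in
\cite[\S3]{CT24}. What is new, as far as I know, is the proof. Summing Gauss sums
over a pencil is a familiar operation over finite fields \cite{We54} and in the
circle method. Here the corresponding integral is zero, and a comparison of
signs produces the required form.

In \S\ref{conic} we prove directly the case of Salberger's theorem that we need.
Projection from the plane of a conic exhibits $X$ as a family of conics with an
explicit quartic discriminant, which turns out to be irreducible. This makes
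induction on the dimension and computations of Brauer groups unnecessary. The
use of Hilbert's theorem to choose a linear section through the conic comes from
\cite{Sal93}. The last step is Salberger's device \cite{Sal88} (see also
\cite{CTSD94}) in its simplest case, that of a single irreducible polynomial.
Hecke's theorem was used in related questions by Sansuc \cite{San82}.

In \S\ref{P7} we deduce the two theorems. The overall plan is that of
\cite[Remark 10.5.3]{CTSaSD87} and \cite{HB18}. The idea of passing from eight
variables to four through the tangent space at a rational point is
Colliot-Th\'el\`ene's \cite[\S\S3, 7]{CT24}.

\subsection{Notation}

The ground field $k$ has characteristic zero. For a quadratic form $q$, we write
$q(x,y)$ for the symmetric bilinear form with $q(x,x)=q(x)$, and $\det q$ for
the determinant of its matrix. We say that $q$ \emph{contains $rH$} if it is
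nondegenerate and splits off $r$ hyperbolic planes. For nondegenerate $q$, this
means that $q$ vanishes on a vector subspace of dimension $r$. The
\emph{members} of the pencil of $f$ and $g$ are the forms $\lambda f+\mu g$ with
$(\lambda,\mu)\in k^2\setminus\{0\}$.

\section{Background and preliminaries}\label{prelim}

\subsection{Known facts on quadratic forms}\label{facts}

If $f=g=0$ defines a smooth complete intersection $X\subset\P^7_k$, then $X$ is
geometrically integral and the binary form $\det(\lambda f+\mu g)$ is nonzero
and separable \cite[Prop.~2.1]{Reid72}. A member of corank $r$ gives a zero of
multiplicity at least $r$, so every member has rank at least $7$.

Over any field, a nondegenerate quaternary form with square determinant is
anisotropic or hyperbolic. Over a local field, the isometry class of a
nondegenerate form is open in the space of forms. Over a $p$-adic field, the
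following hold \cite[Chap.~VI]{Lam05}.
\begin{itemize}
\item Every form in at least five variables is isotropic.
\item Every anisotropic quaternary form is isometric to the norm form of the
quaternion division algebra. It has square determinant and represents every
element of $k^*$.
\item For $p\neq2$, a unimodular form of rank $2r+1$ contains $rH$.
\end{itemize}

\subsection{Two preparatory lemmas}

The first is a classical special case of the theorems of Amer--Brumer and
Springer.

\begin{lemma}\label{cubic}
If an intersection of two quadrics $X\subset\P^n_k$, $n\ge2$, has a point over a
cubic extension of $k$, then it has a $k$-point.
\end{lemma}

\begin{proof}
The point lies in a plane $\Pi$ defined over $k$. If $X\cap\Pi$ is finite, it
has degree $4$ and contains a closed point of degree $1$ or $3$, so it has a
$k$-point. Otherwise $X\cap\Pi$ contains a $k$-line or is a conic, and a conic
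with a point of odd degree has a $k$-point.
\end{proof}

The second collects properties of Gauss sums which go back to Weil \cite{We64}.
Let $k$ be a $p$-adic field with ring of integers $\cO$, uniformizer $\pi$ and
normalized absolute value $|\cdot|$. Normalize Haar measure by $\vol(\cO)=1$.
Fix an additive character $\psi$ of $k$ which is trivial on $\cO$ but not on
$\pi^{-1}\cO$. For a quadratic form $q$ on $k^n$ and a lattice $M\subset k^n$,
put
\[
G_M(q)=\int_M\psi(q(x))\,dx.
\]

\begin{lemma}\label{gauss}
Let $q$ be nondegenerate.

{\rm(a)} We have $|G_M(q)|\le|\det 2q|^{-1/2}$, and $G_M(q)$ takes a constant
value $G(q)$ for all sufficiently large $M$.

{\rm(b)} If $n=4$ and $q$ is anisotropic, then $G(q)<0$.

{\rm(c)} If $n=4$ and $d=\det q$ is not a square, then
$G(aq)=\chi_d(a)|a|^{-2}G(q)$ for all $a\in k^*$. Here $\chi_d$ is the character
of order $2$ of $k^*$ whose kernel is the group of norms from $k(\sqrt d)$.
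\end{lemma}

\begin{proof}
(a) Let $M'$ be the dual lattice of $M$ for the pairing $2q(x,y)$. Then
\[
|G_M(q)|^2=\int_M\psi(q(y))\int_M\psi(2q(x,y))\,dx\,dy
\le\vol(M)\vol(M')=|\det2q|^{-1}.
\]
Take $M$ so large that $M'\subset M$ and $q(M')\subset\cO$. The integral of
$\psi\circ q$ over $x+M'$ is then zero for every $x\notin M$, so enlarging $M$
does not change $G_M(q)$.

Note that $G$ is multiplicative for orthogonal sums, and that a linear change of
variables multiplies it by a positive Jacobian factor.

(b) We may assume that $q$ is the norm form of the quaternion division algebra.
The sets $\{|q|\le r\}$ are then lattices. The homomorphism $q$ carries the
multiplicative Haar measure $dx/|q(x)|^2$ to a Haar measure on $k^*$, so it
carries $dx$ to $c|y|\,dy$ with $c>0$. For large $r$ we obtain
\[
G(q)=c\int_{|y|\le r}|y|\,\psi(y)\,dy
=c\Bigl(\int_{\cO}|y|\,dy-|\pi|^{-1}\Bigr)<0.
\]

(c) The form $q$ is isotropic, so we may assume $q=x_1x_2+bN(x_3,x_4)$, where
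$N$ is the norm form of $k(\sqrt d)$. As in (b), $N$ carries Haar measure to
$c(1+\chi_d(y))\,dy$ with $c>0$. Hence, for large $r$,
\[
G(aN)=c\int_{|y|\le r}\chi_d(y)\psi(ay)\,dy=\chi_d(a)|a|^{-1}G(N).
\]
Since $G(ax_1x_2)=|a|^{-1}G(x_1x_2)$, the formula follows.
\end{proof}

\subsection{Known results over number fields}

\begin{thm}[Hasse--Minkowski, Hilbert; see {\cite[Chap.~VI]{Lam05}}]\label{HM}
A form over a number field contains $rH$ if it does so over every completion.
The number of places at which a smooth conic has no local point is finite and
even.
\end{thm}

\begin{thm}[Hilbert]\label{HIT}
Let $k$ be a number field, $S$ a finite set of places, and $Y\subset\A^r_k$ a
nonempty Zariski open set. Let $P\in k[a_1,\dots,a_r,s]$ be irreducible and of
positive degree in $s$. Then the points $a\in Y(k)$ for which $P(a,s)$ is
irreducible in $k[s]$ are dense in $\prod_{v\in S}k_v^r$.
\end{thm}

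This is \cite[Prop.~3.3.5, Thm.~3.5.3]{Se92}, combined with weak approximation
on $\A^r_k$.

\begin{thm}[Hecke]\label{Hecke}
Let $L$ be a number field and $T$ a finite set of places containing the
archimedean ones. Let $\Omega\subset\prod_{w\in T}L_w^*$ be a nonempty open set,
stable under the diagonal action of $\R_{>0}$ on the archimedean factors. Then
some element of $L^*$ lies in $\Omega$ and generates a maximal ideal of the ring
of $T$-integers of $L$.
\end{thm}

Indeed, the classes of the uniformizers at the places outside $T$ are
equidistributed in the compact quotient of the id\`ele group by
$L^*\cdot\R_{>0}\cdot\prod_{w\notin T}\cO_w^*$
\cite[Chap.~XV, \S5]{Lang94}. The theorem says that one of them lies in the
image of $\Omega^{-1}$, which is open.

\section{Pencils of quaternary forms over a $p$-adic field}\label{padic}

\begin{prop}\label{four}
Let $f$ and $g$ be quadratic forms in four variables over a $p$-adic field $k$,
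with $g$ anisotropic. Then, for some $t\in k$, the form $f+tg$ vanishes on a
vector subspace of dimension $2$.
\end{prop}

\begin{proof}
Suppose not. Then no member of the pencil is hyperbolic, and every member has
rank at least $3$. If $f+t_0g$ has radical $ke\ne0$, then $g(e)\neq0$, so $t_0$
is a simple root of $\det(f+tg)$. Identify $(\lambda,\mu)\in k^2$ with
$q=\lambda f+\mu g$, and write $dq=d\lambda\,d\mu$. Since the zeros of $\det q$
in $\P^1(k)$ are simple, $|\det q|^{-1/2}$ is integrable on the compact set
\[
B=\cO^2\setminus\pi^2\cO^2 .
\]

The set $E=\{x\in k^4: f(x)\in\cO,\ g(x)\in\cO\}$ is compact, because $g$ is
anisotropic. By orthogonality of characters,
\[
\int_B\psi(q(x))\,dq=\mathbf 1_E(x)-|\pi|^4\,\mathbf 1_E(\pi x).
\]
Integrate this over a lattice $M$ containing $\pi^{-1}E$. The right side gives
$\vol(E)-\vol(E)$, so $\int_BG_M(q)\,dq=0$. By Lemma \ref{gauss}(a) and
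dominated convergence,
\begin{equation}\label{zero}
\int_BG(q)\,dq=0 .
\end{equation}

We split this integral according to the square class of $\det q$. For
$d\in k^*/k^{*2}$, let $Y_d$ be the set of members with determinant in the class
$d$. It is open and stable under $k^*$. Put
\[
I_d=\int_{B\cap Y_d}G(q)\,dq .
\]
The degenerate members form a null set, so \eqref{zero} reads $\sum_dI_d=0$.

The substitution $x\mapsto\pi x$ gives $G(\pi^2q)=|\pi|^{-4}G(q)$. Thus the
measure $G(q)\,dq$ on $k^2\setminus\{0\}$ is invariant under $\pi^{2\Z}$. For
any $a\in k^*$, both $B$ and $aB$ are fundamental domains for this group. For
$d\ne1$, Lemma \ref{gauss}(c) therefore gives
\[
I_d=\int_{aB\cap Y_d}G(q)\,dq=\int_{B\cap Y_d}G(aq)\,|a|^2\,dq=\chi_d(a)\,I_d .
\]
Taking $\chi_d(a)=-1$, we get $I_d=0$. It follows that $I_1=0$ as well.

But the forms in $Y_1$ are anisotropic, since they have square determinant and
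are not hyperbolic. Moreover the open set $B\cap Y_1$ contains $g$. So $I_1<0$
by Lemma \ref{gauss}(b), a contradiction.
\end{proof}

\section{Intersections containing a conic over a number field}\label{conic}

\begin{prop}\label{hasseconic}
Let $k$ be a number field, and let $f=g=0$ define a smooth complete intersection
$X\subset\P^7_k$ with points in every completion of $k$. Assume that $g$
contains $3H$ and that $\det g$ is not a square. Then $X(k)\ne\emptyset$.
\end{prop}

We keep these hypotheses throughout the section. Let $W\subset k^8$ be a
subspace of dimension $3$ on which $g$ vanishes. If $f|_W$ is degenerate, its
radical gives a $k$-point of $X$. So assume that $f|_W$ is nondegenerate, and
write $k^8=W\oplus W'$, where $W'$ is the orthogonal of $W$ for $f$.

Define a linear map $\beta\colon W'\to W$ by $g(x,y)=f(x,\beta y)$ for $x\in W$
and $y\in W'$. It is surjective because $g$ is nondegenerate. We have
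\begin{equation}\label{fg}
f(x+y)=f(x)+f(y),\qquad g(x+y)=2f(x,\beta y)+g(y).
\end{equation}
For $y\in W'$, put
\[
h(y)=f(\beta y),\qquad \Delta(y)=g(y)^2+4f(y)h(y).
\]

Let $K/k$ be a field extension and let $y\in W'\otimes K$ be nonzero. Define
$C_y\subset\P^3_K$, in the coordinates $(x,\lambda)$ of $W\oplus k$, by
\[
f(x)+\lambda^2f(y)=0,\qquad 2f(x,\beta y)+\lambda g(y)=0.
\]
By \eqref{fg}, the map $(x,\lambda)\mapsto x+\lambda y$ sends $C_y$ into $X_K$.
Scaling $y$ does not change $C_y$ up to isomorphism. Let $Q$ be the matrix of
the first equation and $\ell$ the column of coefficients of the second. Then
\begin{equation}\label{border}
\det\begin{pmatrix}Q&\ell\\ \ell^{\,t}&0\end{pmatrix}
=-\ell^{\,t}\operatorname{adj}(Q)\,\ell=-\det(f|_W)\,\Delta(y).
\end{equation}
If $\Delta(y)\ne0$, it follows that $\ell\neq0$ and that $Q$ is nondegenerate on
the kernel of $\ell^{\,t}$. In other words, $C_y$ is then a smooth conic.

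\begin{lemma}\label{irred}
The quartic form $\Delta$ is irreducible over $k$.
\end{lemma}

\begin{proof}
Choose coordinates $(u,z)\in k^3\times k^2$ on $W'$ with $u=\beta y$. Then $h$
is a nondegenerate ternary form in $u$. Put $\nu(z)=g(0,z)$. The orthogonal of
$W$ for $g$ is $W\oplus\ker\beta$, so $g\simeq3H\perp\nu$. Since $\det g$ is not
a square, the binary form $\nu$ is irreducible.

Suppose $\Delta=AB$ with $A$ and $B$ nonconstant forms. As
$\Delta(0,z)=\nu(z)^2$, both are quadratic, and we may scale them so that
$A(0,z)=B(0,z)=\nu(z)$. Let $F$ be the fraction field of $k[u]/(h)$. Since $h$
is absolutely irreducible, $k$ is algebraically closed in $F$, so $\nu$ stays
irreducible over $F$. The images of $A$, $B$ and $g|_{W'}$ in $F[z]$ all have
leading form $\nu$, hence are irreducible. Since $AB=g^2$ in $F[z]$, the three
images are equal.

Thus $A=g+2ah$ and $B=g+2bh$ on $W'$, with $a,b\in k$. Expanding $AB=\Delta$
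gives $f+tg=ab\,h$ on $W'$, where $t=-(a+b)/2$. By \eqref{fg}, the value
$(f+tg)(x+y)$ then depends only on $x$ and $\beta y$. So $f+tg$ has rank at most
$6$, contrary to the smoothness of $X$.
\end{proof}

Call $y\in W'\otimes k_v$ \emph{good} if $\Delta(y)\ne0$ and
$C_y(k_v)\ne\emptyset$. This is an open condition on $y$, since isometry classes
of nondegenerate ternary forms are open.

\begin{lemma}\label{line}
There exist $y_0,y_1\in W'$ such that $D(s)=\Delta(y_0+sy_1)$ is irreducible of
degree $4$ and such that, for every place $v$, the open set
\[
U_v=\{s\in k_v: y_0+sy_1\text{ is good}\}
\]
is nonempty.
\end{lemma}

\begin{proof}
We first show that good vectors exist at every place $v$. Over $\bar k$, choose
$y$ with $\Delta(y)\neq0$ and $\beta y\ne0$. The plane of $C_y$ is not
$\lambda=0$, so $C_y$ has a point $(x,1)$. Hence the points $x+y$ of $X$ with
$\Delta(y)\ne0$ form a nonempty Zariski open set. Now $X(k_v)$ is Zariski dense
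by the implicit function theorem, so this open set has a $k_v$-point $x+y$. Then
$(x,1)\in C_y(k_v)$, and $y$ is good.

Let $S_0$ be the finite set of places at which $f|_W$ is anisotropic. The
polynomial $\Delta(y_0+sy_1)$ is irreducible in $k[y_0,y_1,s]$, since it is the
image of $\Delta(y_0)$ under an automorphism of this ring. By Theorem \ref{HIT},
we can choose $y_0,y_1\in W'$ so that $D$ is irreducible, $\Delta(y_1)\ne0$, the
vectors $\beta y_0$ and $\beta y_1$ are independent, and $y_0$ is good at every
$v\in S_0$. Then $D$ has degree $4$, and $0\in U_v$ for $v\in S_0$.

For $v\notin S_0$, the smooth conic $f|_W=0$ has infinitely many $k_v$-points.
Each lies on one of the lines $f(x,\beta y_0+s\beta y_1)=0$ with
$s\in k_v\cup\{\infty\}$, and each line contains at most two of them. So for
infinitely many $s\in k_v$ there is a $k_v$-point $(x,0)$ on $C_{y_0+sy_1}$. At
most four of these $s$ are roots of $D$, and the others lie in $U_v$.
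\end{proof}

\begin{proof}[Proof of Proposition \ref{hasseconic}]
Take $y_0,y_1$ as in Lemma \ref{line}, and let $L=k(\theta)$, where $\theta$ is
a root of $D$. Fix bases of $W$ and $W'$. Let $S$ be a finite set of places of
$k$ containing the archimedean ones, with ring of $S$-integers $\cO_S$. Take $S$
so large that $f,g,\beta,y_0,y_1$ have coefficients in $\cO_S$, and that $2$,
$\det(f|_W)$, the leading coefficient $\Delta(y_1)$ of $D$ and the discriminant
of $D$ are units of $\cO_S$. The ring of $S$-integers of $L$ is then
$\cO_S[s]/(D)$, with basis $1,\theta,\theta^2,\theta^3$.

For $v\in S$, the map $R\mapsto R(\theta)$ is a linear isomorphism from the
polynomials of degree at most $3$ over $k_v$ onto $L\otimes k_v$. The cubics
with three distinct roots in $U_v$ form a nonempty open set, stable under
$k_v^*$. They are prime to $D$, so they map into $(L\otimes k_v)^*$. Theorem
\ref{Hecke}, applied to the places of $L$ above $S$, now gives a cubic
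$R\in\cO_S[s]$ such that
\begin{itemize}
\item[(i)] $R$ has three distinct roots in $U_v$ for every $v\in S$;
\item[(ii)] $\cO_S[s]/(D,R)$ is a field.
\end{itemize}
Choose a root $\sigma$ of $R$ such that $K=k(\sigma)$ has degree $1$ or $3$, and
put $y=y_0+\sigma y_1$. Since $\Delta(y)=D(\sigma)\ne0$, the curve $C_y$ is a
smooth conic over $K$. We claim that it has a $K_w$-point for every place $w$ of
$K$, with at most one exception.

If $w$ lies above $v\in S$, then $K_w=k_v$ and $\sigma\in U_v$ by (i). So
$C_y(K_w)\ne\emptyset$.

Suppose that $w$ does not lie above $S$. If some scalar multiple $y'$ of $y$ is
integral at $w$ and $\Delta(y')$ is a unit at $w$, then \eqref{border} shows
that $C_{y'}$ is defined by a unimodular ternary form. In that case
$C_y(K_w)\ne\emptyset$. When $|\sigma|_w>1$, we can take
$y'=y_1+\sigma^{-1}y_0$. When $|\sigma|_w\le1$ and $|D(\sigma)|_w=1$, we can
take $y'=y$.

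There remain the places $w$, not above $S$, with $|\sigma|_w\le1$ and
$|D(\sigma)|_w<1$. For such a place, the valuation ring of $w$ in $K$ contains
$A=\cO_S[\sigma]$, and its maximal ideal contains $\mathfrak p=D(\sigma)A$. By
(ii), $\mathfrak p$ is then a maximal ideal of $A$. The noetherian local domain
$A_{\mathfrak p}$ has a nonzero principal maximal ideal, so it is a discrete
valuation ring with fraction field $K$. It is contained in the valuation ring of
$w$, hence equal to it. This determines $w$, and proves the claim.

By the parity statement in Theorem \ref{HM}, there is no exception at all. So
$C_y$ has a $K$-point. Hence $X(K)\ne\emptyset$, and $X(k)\ne\emptyset$ by Lemma
\ref{cubic}.
\end{proof}

\section{Smooth complete intersections in $\P^7_k$}\label{P7}

\begin{proof}[Proof of Theorem \ref{local}]
Suppose that no member contains $3H$. Every nondegenerate member is then the sum
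of $2H$ and an anisotropic quaternary form, so its determinant is a square. Near
a simple zero, a polynomial takes all sufficiently small values, including
nonsquares. Hence $\det(\lambda f+\mu g)$ has no zero in $\P^1(k)$, and all
members are nondegenerate.

In a nondegenerate isotropic space, every vector lies in a hyperbolic plane.
Indeed, the isotropic vectors span the space, so a nonzero vector pairs
nontrivially with one of them. We apply this twice to the form $g$, and take
orthogonals with respect to $g$.

Let $e\ne0$ be a common zero of $f$ and $g$, and let $H_1$ be a hyperbolic plane
containing $e$. On $H_1^\perp$, the linear form $f(e,\cdot)$ equals $g(u,\cdot)$
for some $u\in H_1^\perp$. Let $H_2\subset H_1^\perp$ be a hyperbolic plane
containing $u$, and put $U=(H_1\oplus H_2)^\perp$. Then
\[
\dim U=4,\qquad e\notin U,\qquad f(e,U)=g(e,U)=0.
\]
The form $g|_U$ is anisotropic, since $g$ does not contain $3H$. By Proposition
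\ref{four}, some $f+tg$ vanishes on a subspace $P\subset U$ of dimension $2$. It
then vanishes on $ke\oplus P$. Being nondegenerate, it contains $3H$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Let $X$ be given by $f=g=0$. Let $S$ be a finite set of places containing the
archimedean and dyadic ones. Take it so large that, outside $S$, the forms $f$
and $g$ are integral and the discriminant of $\det(\lambda f+\mu g)$ is a unit.

Let $v\notin S$. Any member over $k_v$ can be scaled so that $(\lambda,\mu)$ is
integral and primitive. Its reduction then has rank at least $7$, so it has a
unimodular subform of rank $7$. Thus every nondegenerate member over $k_v$
contains $3H$ (compare \cite[\S2]{HB18}).

Let $v\in S$. Then some member over $k_v$ contains $3H$. For finite $v$ this is
Theorem \ref{local}, and for complex $v$ it is clear. For real $v$ we use
Mordell's argument. Move along a half-circle in the pencil from a nondegenerate
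member $q$ to $-q$. The signature is an even integer, and it changes by at most
$2$ on crossing a member of rank $7$. Since it ends at the opposite of its
initial value, it is zero for some nondegenerate member.

Consequently, for each $v\in S$, the $t\in k_v$ such that $f+tg$ contains $3H$
form a nonempty open set. Apply Theorem \ref{HIT} to the irreducible polynomial
$s^2-\det(f+tg)$. We obtain $t\in k$ which lies in all these open sets and for
which $\det(f+tg)$ is not a square. By Theorem \ref{HM}, the form $f+tg$
contains $3H$ over $k$. Proposition \ref{hasseconic}, applied to the pair
$(g,f+tg)$, gives $X(k)\ne\emptyset$.
\end{proof}

\begin{rmk}
The same argument recovers the smooth case of the theorem of \cite{CTSaSD87} for
$n\ge8$. Theorem \ref{local} is then unnecessary, because a nondegenerate
$p$-adic form in at least nine variables contains $3H$. At a real place one
finds a member of signature $0$ or $\pm1$. In Lemma \ref{irred}, the form $\nu$
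has rank $n-5\geq3$, so it is irreducible over every extension of $k$.
\end{rmk}

\end{document}
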